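\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\nn}{\mathsf n}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\uu}{\underline u}

\begin{document}

\title[Control of quasi-linear NLS from any open set]{Controllability of quasi-linear Schr\"odinger equations on tori from arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a class of quasi-linear Hamiltonian Schr\"odinger equations on $\T^d$, $d\ge2$, is locally exactly controllable in any time and from any nonempty open set. The result holds in $H^s$ for $s>(d+3)/2$, without loss of derivatives and with a control cost that is linear in the data. It removes the geometric control condition from a theorem of Iandoli and Niu, and lowers their regularity threshold by half a derivative.
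\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the internal control of the equation
\begin{equation}\label{NLS}
\ii u_t+\Delta u+\cN(u)=f,\qquad
\cN(u):=g_1'(|u|^2)\,\Delta\big(g_1(|u|^2)\big)\,u+g_2(|u|^2)u,
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, $d\ge 2$. Here $g_1,g_2$ are real polynomials with $g_1(0)=g_2(0)=0$ and $g_1\not\equiv0$. Iandoli and Niu \cite{IN} proved exact controllability for small data in $H^s$, $s>d/2+2$, when the control region $\omega$ satisfies the \emph{geometric control condition}, that is, when it meets every geodesic of the flat torus. We prove that no such condition is needed.

\begin{theorem}{\bf (Exact Controllability).}\label{main}
Let $\omega\subset\T^d$ be any nonempty open set, let $T>0$ and let $s\ge s_0>(d+3)/2$. There are $\e_0,C>0$ with the following property. Given $u_{in},u_{end}\in H^s(\T^d;\C)$, set
\[
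E_\s:=\|u_{in}\|_{H^\s}+\|u_{end}\|_{H^\s},
\]
and assume that $E_{s_0}<\e_0$. Then there exist a control $f\in C([0,T];H^s)$, with $\operatorname{supp}f(t,\cdot)\subset\omega$ for all $t$, and a solution
\begin{equation}\label{class}
u\in C([0,T];H^s)\cap L^2(0,T;W^{2,\infty})
\end{equation}
of \eqref{NLS} such that $u(0)=u_{in}$ and $u(T)=u_{end}$. They satisfy
\begin{equation}\label{cost}
\sup_{t\in[0,T]}\big(\|u(t)\|_{H^\s}+\|f(t)\|_{H^\s}\big)\le CE_\s,\qquad \s\in\{s_0,s\}.
\end{equation}
Moreover, $u$ is the only solution in the class \eqref{class} with initial datum $u_{in}$ and source $f$.
\end{theorem}

For $s>d/2+2$ the class \eqref{class} is just $C([0,T];H^s)$, so Theorem \ref{main} contains the main theorem of \cite{IN}. It improves on it in three ways.
\begin{enumerate}
\item The control region is arbitrary. This is optimal: a continuous control supported in a set with empty interior is zero.
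\item The threshold $d/2+2$ is replaced by $(d+3)/2$. As far as we know, even the Cauchy problem on tori has so far been solved only for $s>d/2+2$, see \cite{IN,Ia}.
\item Smallness is required only in $H^{s_0}$. By interpolation, data in a given ball of $H^s$, $s>(d+3)/2$, can be joined as soon as they are small enough in $L^2$.
\end{enumerate}
We do not claim that the exponent $(d+3)/2$ is sharp. Arbitrary large data and general Hamiltonian nonlinearities are not covered.

The free equation on $\T^d$ is controllable from any open set, by results of Jaffard \cite{Ja} and Komornik \cite{Ko}; see also Anantharaman--Maci\`a \cite{AM}, and Rosier--Zhang \cite{RZ} for semi-linear equations. Quasi-linear equations on the circle were treated by Baldi--Haus--Montalto \cite{BHM}, also under a smallness assumption in a low norm only. On the circle the geometric control condition is automatic. In higher dimension it is assumed both in \cite{IN} and in the work of Zhu \cite{Zhu} on water waves, whose strategy \cite{IN} adapts. For the physical origin of \eqref{NLS} and its long time dynamics we refer to \cite{FGI}.

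There is a real obstruction to dropping the condition in those arguments. They rest on an observability inequality that holds for the equation linearized at \emph{every} small state $u$. The principal symbol of that equation is $\lambda(u)|\xi|^2$, with $\lambda(u)$ close to $1$, and observability from a general open set is unstable under such perturbations. For example, let $\lambda=1+\delta(1-\cos x_2)$ with $\delta>0$ arbitrarily small. The normalized ground state $\psi_N(x_2)$ of $-\partial_2\lambda\partial_2+N^2(\lambda-1)$ has energy $O(N)$, so $\int(\lambda-1)|\psi_N|^2=O(1/N)$. The eigenfunctions $e^{\ii Nx_1}\psi_N(x_2)$ of $-\nabla\cdot\lambda\nabla$ thus concentrate on $\{x_2=0\}$, and they cannot be observed from a region away from this set.

Our proof uses the nonlinearity to bend the rays into $\omega$. Fix $\theta\in\R^d$ with rationally independent components. Since every line with direction $\theta$ is dense in $\T^d$, there are functions $\lambda$, arbitrarily close to $1$, such that $\theta\cdot\nabla\lambda<0$ outside $\omega$. Along the Hamiltonian flow of $\lambda|\xi|^2$ one has
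\[
\tfrac{d}{dt}(\theta\cdot\xi)=-(\theta\cdot\nabla\lambda)|\xi|^2,
\]
while $|\xi|$ stays bounded above and below. Hence no ray remains outside $\omega$ forever. We build a controlled trajectory $z$ of the free equation that joins $u_{in}$ to $u_{end}$, vanishes on a time interval $I_0$, and produces such a $\lambda$ on a second interval $I_1$. For the equation linearized near $z$, high frequencies are observed during $I_1$ by a positive commutator argument. Low frequencies are observed during $I_0$ by the theorem of Jaffard and Komornik. The two ranges overlap, and the resulting constant does not depend on the size of $z$. The control operator is then bounded simultaneously on several Sobolev spaces, which allows us to keep the nonlinear solution near $z$. We conclude by Schauder's theorem. A Strichartz estimate replaces the embedding $H^s\subset W^{2,\infty}$ and accounts for the gain of half a derivative.

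The detour through an auxiliary state is a form of Coron's return method \cite{Co}. Coron--Glass--Wang \cite{CGW} used that method to modify a characteristic speed of a one-dimensional hyperbolic system. The influence of lower order perturbations on the observability of linear Schr\"odinger operators was studied by Maci\`a--Rivi\`ere \cite{MR} on the sphere and by Le Balc'h--Niu--Sun \cite{LNS} on $\T^2$. Positive commutators with escape functions are classical, see for instance \cite{Doi}. From \cite{IN,Zhu} we take the para-differential reduction, the energies built from functions of $\lambda|\xi|^2$, and the semiclassical weight used in Section \ref{sec:Hs}. The splitting into short time intervals in Section \ref{sec:str} follows \cite{BGT,Ta}.

In Section \ref{sec:lin} we reduce \eqref{NLS} to a scalar para-differential equation and study its flow. Section \ref{sec:obs} contains the key observability inequality. In Section \ref{sec:Hs} we invert the control Gramian on Sobolev spaces and construct $z$. Theorem \ref{main} is proved in Section \ref{sec:nonlin}.

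Throughout, implicit constants may depend on $d,T,\omega,s_0,s,g_1,g_2$. They never depend on the parameters $\eta,\mu,h,A,\e$ introduced below. Repeated indices are summed, and $\|\cdot\|$ is the norm of $L^2(\T^d)$.

\section{The para-linearized equation}\label{sec:lin}

\subsection{Para-differential calculus}
Fix a real radial function $\varsigma\in C_c^\infty(\R^d)$, equal to $1$ near $0$ and supported in a small ball. The Bony--Weyl quantization of a symbol $a(x,\xi)$ is
\[
\Op(a)v=\sum_{j,k\in\Z^d}\varsigma\Big(\frac{j-k}{\langle j+k\rangle}\Big)\,
\hat a\Big(j-k,\frac{j+k}2\Big)\,\hat v(k)\,e^{\ii j\cdot x}.
\]
Real symbols give symmetric operators, and symbols independent of $x$ give the usual Fourier multipliers. If $a=a(x)$ we write $T_a=\Op(a)$. Then $[\partial_j,T_a]=T_{\partial_ja}$, and $T_a$ preserves real functions when $a$ is real. Directly from the definition,
\begin{equation}\label{explicit}
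\Op(a|\xi|^2)=-\partial_jT_a\partial_j-\tfrac14T_{\Delta a},\qquad
\Op(a\xi_j)=-\ii T_a\partial_j-\tfrac\ii2T_{\partial_ja}.
\end{equation}
For $m\in\R$, $\rho\in\{0,1,2\}$ and a large fixed $n=n(d)$, set
\[
|a|_{m,\rho}=\max_{|\beta|\le n}\sup_\xi\,\langle\xi\rangle^{|\beta|-m}\|\partial_\xi^\beta a(\cdot,\xi)\|_{W^{\rho,\infty}}.
\]
An operator has \emph{order $m$} if it is bounded from $H^{\s+m}$ to $H^\s$ for all $\s$. We use the following standard facts; see \cite[Chapters 5 and 6]{Me}, \cite[Chapter 2]{BCD} and, for this quantization on $\T^d$, \cite[Section 2]{BMM}.

\begin{theorem}\label{calculus}
{\rm(i)} $\Op(a)$ has order $m$, with norm $\lesssim|a|_{m,0}$. The same bound holds on the scale of H\"older--Zygmund spaces.

{\rm(ii)} Let $\{a,a'\}=\nabla_\xi a\cdot\nabla_xa'-\nabla_xa\cdot\nabla_\xi a'$, and set $a\#_1a'=aa'$ and $a\#_2a'=aa'+\frac1{2\ii}\{a,a'\}$. For $\rho\in\{1,2\}$, the operator $\Op(a)\Op(a')-\Op(a\#_\rho a')$ has order $m+m'-\rho$, with norm
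\[
\lesssim|a|_{m,\rho}|a'|_{m',0}+|a|_{m,0}|a'|_{m',\rho}.
\]

{\rm(iii)} For $\s>0$,
\[
\|vw-T_vw\|_{H^\s}\lesssim\|v\|_{H^\s}\|w\|_{L^\infty},\qquad
\|vw-T_vw-T_wv\|_{H^{\s+2}}\lesssim\|v\|_{W^{2,\infty}}\|w\|_{H^\s}.
\]
If $N\ge1$ and $\hat w(k)=0$ for $|k|<N$, then $\|vw-T_vw\|\lesssim N^{-1}\|v\|_{W^{1,\infty}}\|w\|$.
\end{theorem}

The remainder in (ii) is bilinear in $(a,a')$. It vanishes when both symbols are independent of $x$, or when one of them is constant.

\subsection{Diagonalization}
We identify $\C$ with $\R^2$, and we write $J$ for the matrix of multiplication by $\ii$. Real $2\times2$ matrices, and paraproducts by them, act on complex functions through this identification.

\begin{lemma}\label{diag}
Let $G(x)\ge I$ be a symmetric $2\times 2$ matrix of class $W^{2,\infty}$, and let $c_1,\dots,c_d\in W^{1,\infty}$ be real functions. Set
\[
\lambda=\sqrt{\det G},\qquad \Phi=(G/\lambda)^{1/2},\qquad S=\Phi^{-1},
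\]
and define real functions $b_j$ by $b_jJ=c_jJ+SG(\partial_jS)-(\partial_jS)GS$. Then
\begin{equation}\label{conj}
\Phi J\,(\partial_jG\partial_j+c_jJ\partial_j)\,S=\ii\,\partial_j\lambda\partial_j-b_j\partial_j+Z,
\end{equation}
where $Z$ is a matrix function with $|Z|\le C(\|G\|_{L^\infty})(|\nabla^2G|+|\nabla G|^2+|c||\nabla G|)$.
\end{lemma}

\begin{proof}
The matrix $SG(\partial_jS)-(\partial_jS)GS$ is antisymmetric, so $b_j$ is well defined. Since $S$ is symmetric with determinant one, $SJS=J$, and hence $\Phi J=JS$. Also $SGS=\lambda I$. By Leibniz' rule,
\begin{align*}
S\partial_j\big(G\partial_j(Sw)\big)&=\partial_j(\lambda\partial_jw)+\big(SG(\partial_jS)-(\partial_jS)GS\big)\partial_jw+Z_1w,\\
Sc_jJ\partial_j(Sw)&=c_jJ\partial_jw+Z_2w,
\end{align*}
with $Z_1,Z_2$ bounded as stated. Add the two lines and multiply by $J$.
\end{proof}

Given a function $u$, put $q(u)=g_1(|u|^2)$ and $a(u)=g_1'(|u|^2)u\in\R^2$. Then $dq(u)v=2a^Tv$ and $\cN(u)=a\Delta q+g_2(|u|^2)u$. Up to a term of order zero, the linearization of $\Delta u+\cN(u)$ is therefore
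\begin{equation}\label{H}
\Delta v+2a\Delta(a^Tv)=\partial_j(G\partial_jv)+c_jJ\partial_jv+2a(\Delta a)^Tv,
\end{equation}
where $G=I+2aa^T$ and $c_jJ=2(a\,\partial_ja^T-\partial_ja\,a^T)$. We denote by $\lambda(u)$, $\Phi(u)$, $b(u)$ the quantities that Lemma \ref{diag} associates with these $G$ and $c_j$. In particular $\lambda(u)=(1+2|a(u)|^2)^{1/2}$.

Let $k\ge1$ be the order of vanishing of $g_1$ at $0$, and let $\kappa=4k-2\ge2$. Both $\lambda(u)$ and $\Phi(u)$ are smooth functions of $u\in\R^2$, and $b(u)$ is linear in $\nabla u$ with coefficients smooth in $u$. For some $c_*>0$ and all $|u|\le1$,
\begin{equation}\label{size}
\lambda(u)=1+c_*|u|^\kappa+O(|u|^{\kappa+2}),\qquad
|\Phi(u)-I|\lesssim|u|^\kappa,\qquad |b(u)|\lesssim|u|^{\kappa-1}|\nabla u|.
\end{equation}
The first expansion is a Taylor expansion, so it may be differentiated in $u$.

\subsection{Paralinearization}
For a function $u(t,x)$, let $P(u)=\Op\big(\lambda(u)|\xi|^2+b(u)\cdot\xi\big)$ and
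\begin{equation}\label{F}
F(u):=T_{\partial_t\Phi(u)}u+T_{\Phi(u)}J\big(\Delta u+\cN(u)\big)+\ii P(u)T_{\Phi(u)}u.
\end{equation}
With this definition we have the identity
\begin{equation}\label{identity}
\big(\partial_t+\ii P(u)\big)T_{\Phi(u)}u-F(u)=T_{\Phi(u)}\big(u_t-\ii\Delta u-\ii\cN(u)\big).
\end{equation}

\begin{proposition}[Paralinearization]\label{para}
Let $\s>0$. At each time at which $\|u\|_{W^{1,\infty}}\le1$,
\[
\|F(u)\|_{H^\s}\lesssim_\s\|u\|_{W^{1,\infty}}\big(\|u\|_{W^{2,\infty}}+\|u_t\|_{L^\infty}\big)\|u\|_{H^\s}.
\]
\end{proposition}

\begin{proof}
The first term of \eqref{F} is bounded by Theorem \ref{calculus}(i), because $|\partial_t\Phi|\lesssim|u||u_t|$. Set $Y=\|u\|_{W^{1,\infty}}\|u\|_{W^{2,\infty}}$. Bony's formula gives
\[
\|q(u)-2T_{a^T}u\|_{H^{\s+2}}\lesssim\|u\|_{W^{2,\infty}}\|u\|_{H^\s};
\]
for polynomials it follows from Theorem \ref{calculus}(ii), (iii) by induction on the degree. Moreover $\|\Delta q\|_{L^\infty}\lesssim Y$, $\|a\|_{H^\s}\lesssim\|u\|_{H^\s}$ and $\|g_2(|u|^2)u\|_{H^\s}\lesssim Y\|u\|_{H^\s}$. Using (iii) again, we obtain
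\[
\|\cN(u)-2T_a\Delta T_{a^T}u\|_{H^\s}\lesssim Y\|u\|_{H^\s}.
\]
It remains to show that the two operators
\[
T_\Phi J(\Delta+2T_a\Delta T_{a^T})\qquad\text{and}\qquad-\ii PT_\Phi
\]
agree modulo operators of order zero with norm $\lesssim Y$. We work modulo such operators. By \eqref{explicit}, the second one equals $(\ii\partial_jT_\lambda\partial_j-T_{b_j}\partial_j)T_\Phi$. In both expressions, move all derivatives to the right by means of $[\partial_j,T_\bullet]=T_{\partial_j\bullet}$. Then merge the products of paraproducts by Theorem \ref{calculus}(ii), taking $\rho=2$ in the terms of order two and $\rho=1$ in those of order one. All errors are $O(Y)$, since $\lambda-1$, $\Phi-I$, $b$ and $aa^T$ are at least quadratic in $u$. Each operator takes the form $T_{A_0}\Delta+T_{A_j}\partial_j$, where $A_0$ and $A_j$ are the coefficients of the differential operator obtained by replacing paraproducts with products. By \eqref{H} and \eqref{conj}, these coefficients are the same for the two operators.
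\end{proof}

\subsection{The linear flow}
We now consider general coefficients.

\begin{definition}\label{adm}
Let $0<\eta\le1/2$. A pair of real functions $\lambda\in C([0,T];W^{1,\infty})$, $b\in C([0,T];L^\infty)^d$ is \emph{$\eta$-admissible} if
\[
\sup_{t}\big(\|\lambda-1\|_{W^{1,\infty}}+\|b\|_{L^\infty}\big)+\|\nn\|_{L^2(0,T)}\le\eta,
\]
where $\nn(t):=\|\lambda-1\|_{W^{2,\infty}}+\|\partial_t\lambda\|_{L^\infty}+\|b\|_{W^{1,\infty}}$. For such a pair we write $p=\lambda|\xi|^2$ and $P=\Op(p+b\cdot\xi)$.
\end{definition}

\begin{proposition}\label{flow}
Let $(\lambda,b)$ be $\eta$-admissible with $\eta$ small enough. The equation $w_t+\ii Pw=0$ has a unique propagator $U(t,t')$ on $L^2$. It is unitary, and it is strongly continuous and uniformly bounded on $H^\s$ for $0\le\s\le s$. Furthermore, if $r\in C^\infty([0,\infty))$ satisfies $|r^{(j)}(y)|\le C_j(1+y)^{\s/2-j}$ for all $j$, then
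\begin{equation}\label{commute}
\big\|[\,r(-\Delta),U(t,t')\,]\big\|_{H^\s\to L^2}\le C\eta,
\end{equation}
where $C$ depends on $r$ only through finitely many $C_j$.
\end{proposition}

\begin{proof}
Let $0\le\s\le s+2$ and $Q=\Op(r(p))$. The symbol $r_1=r(p)-r(|\xi|^2)$ satisfies $|r_1|_{\s,0}\lesssim\eta$ and $|r_1|_{\s,2}+|\partial_tr_1|_{\s,0}\lesssim\nn$. We claim that
\begin{equation}\label{Q}
\|Q-r(-\Delta)\|_{H^\s\to L^2}\lesssim\eta,\qquad
\|\partial_tQ+\ii[P,Q]\|_{H^\s\to L^2}\lesssim\nn(t).
\end{equation}
Only the commutator needs an argument. Since $\{p,r(p)\}=0$, the operator $[\Op(p),Q]$ consists of remainders from Theorem \ref{calculus}(ii) with $\rho=2$. By bilinearity, these are remainders for the pairs $(p-|\xi|^2,r(p))$ and $(|\xi|^2,r_1)$, so they are $O(\nn)$. The commutator with $\Op(b\cdot\xi)$ is $O(\nn)$ by (ii) with $\rho=1$.

If $w_t+\ii Pw=0$, then
\begin{equation}\label{Qw}
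(\partial_t+\ii P)Qw=(\partial_tQ+\ii[P,Q])w.
\end{equation}
For $r(y)=(1+y)^{\s/2}$ and $\eta$ small, we have $\|Qw\|\simeq\|w\|_{H^\s}$. Since $P$ is symmetric, Gronwall's lemma gives the a priori bound $\|w(t)\|_{H^\s}\lesssim\|w(t')\|_{H^\s}$.

The same computation applies, uniformly in $\delta\in(0,1)$, to the bounded symmetric operators $\Op(e^{-\delta p}(p+b\cdot\xi))$. Letting $\delta\to0$ produces solutions in $L^\infty H^\s$. Solutions in $L^\infty L^2$ are unique, by duality against $H^2$ solutions. For $\s\le s$, data in $H^{\s+2}$ give solutions in $C([0,T];H^\s)$, and strong continuity and unitarity follow by density. Finally, \eqref{Q}, \eqref{Qw} and Duhamel's formula give
\[
\|Q(t)U(t,t')-U(t,t')Q(t')\|_{H^\s\to L^2}\lesssim\eta.
\]
Together with the first bound in \eqref{Q}, this is \eqref{commute}.
\end{proof}

\subsection{A Strichartz estimate}\label{sec:str}
We shall use \cite[Theorem 2.1]{BSS}, which is also contained in \cite[Theorem 2.5]{KT}, in the following special case.

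\begin{theorem}\label{BSS}
Let $\mathsf p>2$ and $2/\mathsf p+d/\mathsf q=d/2$. There is $c_0>0$ such that the following holds for $\nu\ge1$ and $I=[0,1/\nu]$. Let $\ell:\R^d\to\R$ satisfy $\|\ell-1\|_{C^2}\le c_0$ and $\operatorname{supp}\hat\ell\subset\{|\xi|\le\nu^{1/2}\}$. If $v(t,\cdot)$ has spectrum in $\{\nu/4\le|\xi|\le4\nu\}$, then
\begin{equation}\label{short}
\|v\|_{L^{\mathsf p}(I;L^{\mathsf q})}\lesssim\|v\|_{L^\infty(I;L^2)}+\|(\partial_t-\ii\ell\Delta)v\|_{L^1(I;L^2)}.
\end{equation}
\end{theorem}

From now on we fix $\alpha\in(0,1)$ with $2+\alpha<s_0-(d-1)/2$.

\begin{proposition}\label{stri}
Let $(\lambda,b)$ be $\eta$-admissible with $\eta$ small enough. If $w_t+\ii Pw=R$ on $[0,T]$, then
\[
\|w\|_{L^2C^{2+\alpha}}\lesssim X:=\|w\|_{L^\infty H^{s_0}}+\|R\|_{L^1H^{s_0}}.
\]
\end{proposition}

\begin{proof}
Choose $\mathsf p>2$ such that $s_0-d/2+1/\mathsf p>2+\alpha$.

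\emph{Step 1: a periodic form of \eqref{short}.} The estimate \eqref{short} also holds on shorter intervals. Indeed, one may multiply $v$ by time cut-offs of total variation $2$, at the cost of a source bounded by $2\|v\|_{L^\infty L^2}$. The spectral condition on $\ell$ can be dropped if $\|\ell-1\|_{W^{2,\infty}}$ is small enough. Indeed, smoothing $\ell$ at frequency $\nu^{1/2}$ changes it by $O(\nu^{-1})$ in $L^\infty$, and hence changes the source by $O(\|v\|_{L^\infty L^2})$ in $L^1(I;L^2)$.

Next, both sides of \eqref{short} scale in the same way under $(t,x)\mapsto(Mt,\sqrt Mx)$. Taking $\nu=N/\sqrt M$, we see that \eqref{short} holds for $v$ with spectrum in $\{N/4\le|\xi|\le4N\}$ whenever $\eta$ is small and
\begin{equation}\label{scaled}
1\le M\le N,\qquad\|\ell-1\|_{W^{1,\infty}}\le\eta,\qquad\|\nabla^2\ell\|_{L^\infty}\le\eta M,\qquad|I|\le(NM)^{-1}.
\end{equation}
Under \eqref{scaled} it also holds on $\T^d$, for $N\ge4$ and $v$ with spectrum in $\{N/2\le|\xi|\le2N\}$. To see this, multiply $v$ by a Schwartz function with spectrum in the unit ball and modulus at least $1$ on $[0,2\pi]^d$. The commutator with $\ell\Delta$ is $O(N\|v\|)$, and $N|I|\le1$.

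\emph{Step 2: freezing the coefficients.} Let $w_N$ and $R_N$ be the dyadic blocks of $w$ and $R$ at frequency $N\ge4$. Theorem \ref{calculus}(i), (ii) with $\rho=1$, and the last bound in (iii) give
\[
\|(\partial_t-\ii\lambda\Delta)w_N-R_N\|\lesssim N^{1-s_0}\|w\|_{H^{s_0}}.
\]
Only the norms $\|\lambda\|_{W^{1,\infty}}$ and $\|b\|_{L^\infty}$ enter here. Split $[0,T]$ into $O(N)$ intervals $I$ with $\int_I(1+\nn/\eta)\,dt\le1/N$. We claim that on each of them
\begin{equation}\label{piece}
\|w_N\|_{L^{\mathsf p}(I;L^{\mathsf q})}\lesssim N^{-s_0}X.
\end{equation}
If $|I|\le N^{-2}$, this follows from Bernstein's inequality. Otherwise, set $M=(N|I|)^{-1}\in[1,N]$ and pick $t_I\in I$ with $\nn(t_I)\le\eta M$. Then $\ell=\lambda(t_I)$ satisfies \eqref{scaled}, and $\|\lambda(t)-\ell\|_{L^\infty}\le\int_I\nn\le1/N$ on $I$. Hence $\|(\partial_t-\ii\ell\Delta)w_N\|_{L^1(I;L^2)}\lesssim N^{-s_0}X$, and Step 1 gives \eqref{piece}.

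Summing over $I$ and using Bernstein's inequality, we get
\[
\|w_N\|_{L^{\mathsf p}L^\infty}\lesssim N^{d/\mathsf q+1/\mathsf p-s_0}X=N^{d/2-1/\mathsf p-s_0}X.
\]
By the choice of $\mathsf p$, we can multiply by $N^{2+\alpha}$ and sum over $N$. The remaining low frequencies are trivially bounded by $X$.
\end{proof}

\section{$L^2$ observability for the linear equation}\label{sec:obs}

Fix a nonzero real function $\chi\in C_c^\infty(\omega)$. We rely on the following theorem for the free equation \cite{Ja,Ko}; see also \cite{AM}.

\begin{theorem}\label{free}
For every interval $I$ of positive length there is $C_I$ such that, for all $\varphi\in L^2(\T^d)$,
\[
\|\varphi\|^2\le C_I\int_I\|\chi e^{\ii t\Delta}\varphi\|^2\,dt.
\]
\end{theorem}

\subsection{The auxiliary state}
Fix $\theta\in\R^d$ such that $\theta\cdot j\ne0$ for all $j\in\Z^d\setminus\{0\}$. Set $I_0=[T/5,2T/5]$ and $t_1=3T/5$.

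\begin{lemma}\label{state}
There are a smooth solution $\phi$ of $\phi_t=\ii\Delta\phi$, an interval $I_1\subset[3T/5,4T/5]$ of positive length, and constants $c_1,C_1>0$ such that the function $\gamma:=-c_*\,\theta\cdot\nabla|\phi|^\kappa$ satisfies
\begin{equation}\label{positive}
\gamma+C_1\chi^2\ge c_1\qquad\text{on }I_1\times\T^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $\overline{\chi^2}$ be the mean of $\chi^2$. The function $1-\chi^2/\overline{\chi^2}$ has mean zero and equals $1$ on $\{\chi=0\}$. A suitable partial sum $\varrho$ of its Fourier series is therefore a real trigonometric polynomial of mean zero with $\varrho\ge1/2$ on $\{\chi=0\}$. Put
\[
\phi_0(x)=C-\sum_{j\ne0}\frac{\hat\varrho(j)}{\ii\,\theta\cdot j}\,e^{\ii j\cdot x},\qquad
\phi(t)=e^{\ii(t-t_1)\Delta}\phi_0,
\]
with $C$ so large that $\phi_0>0$. Then $\theta\cdot\nabla\phi_0=-\varrho$. Consequently $\gamma(t_1)=c_*\kappa\phi_0^{\kappa-1}\varrho$ is positive on the compact set $\{\chi=0\}$, and $\gamma(t_1)+C_1\chi^2>0$ on $\T^d$ for $C_1$ large. Since $\kappa$ is even, $\gamma$ is smooth. By continuity, \eqref{positive} holds on a short interval $I_1$ starting at $t_1$.
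\end{proof}

The main result of this section is the following. The parameter $\mu$ measures how strongly the rays are bent, and it is essential that $C_0$ does not depend on it.

\begin{proposition}\label{obs}
There are $\eta_0,C_0>0$ with the following property. Let $0<\eta\le\eta_0$ and $0<\mu\le1$. Let $(\lambda,b)$ be $\eta$-admissible, and assume that
\begin{align}
&|\lambda-1|\le\eta^3\mu^2,\qquad|b|\le\eta^2\mu&&\text{on }I_0\times\T^d,\label{flat}\\
&|\mu^{-1}\theta\cdot\nabla\lambda+\gamma|\le\eta&&\text{on }I_1\times\T^d.\label{bent}
\end{align}
Then, for all $\varphi\in L^2$,
\begin{equation}\label{observ}
\|\varphi\|^2\le C_0\int_0^T\|\chi U(t,0)\varphi\|^2\,dt.
\end{equation}
\end{proposition}

We deduce it from two lemmas, proved in the next two subsections. Normalize $\|\varphi\|=1$ and put
\[
w(t)=U(t,0)\varphi,\qquad\mathcal O=\int_0^T\|\chi w\|^2\,dt.
\]
Choose a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$, and set
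\[
h=\eta\mu,\qquad\Psi=\psi(-h^2\Delta).
\]
The functions $y\mapsto\psi(h^2y)$ satisfy the hypothesis of \eqref{commute} with $\s=0$, uniformly in $h$. Their square-root-scale versions $\xi\mapsto\psi(h^2|\xi|^2)$ have Lipschitz constant $O(h)$. Therefore
\begin{equation}\label{transfer}
\|\Psi w(t)-U(t,0)\Psi\varphi\|\lesssim\eta,\qquad\|[\chi,\Psi]\|_{L^2\to L^2}\lesssim h\le\eta.
\end{equation}

\begin{lemma}\label{high}
Under \eqref{bent}, $\|\Psi\varphi\|^2\lesssim\mathcal O+\eta$.
\end{lemma}

\begin{lemma}\label{low}
Under \eqref{flat}, $\|(1-\Psi)\varphi\|^2\lesssim\mathcal O+\eta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{obs}]
The two lemmas give $1\le C(\mathcal O+\eta)$, with $C$ independent of $\eta$ and $\mu$. Take $\eta_0\le1/(2C)$ and $C_0=2C$.
\end{proof}

\subsection{High frequencies}
\begin{proof}[Proof of Lemma \ref{high}]
Consider the real symbol
\[
\Theta(t,x,\xi)=(\theta\cdot\xi)\,\frac{\psi(h^2p)^2}{p}.
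\]
It has the form $h\tilde\Theta(\lambda,h\xi)$, where $\tilde\Theta$ is smooth and of order $-1$ in its second argument. Hence
\[
|\Theta|_{0,1}\lesssim h,\qquad|\Theta|_{0,2}+|\partial_t\Theta|_{0,0}\lesssim h(1+\nn).
\]
We apply Theorem \ref{calculus}(ii), with $\rho=2$ for $p$ and $\rho=1$ for $b\cdot\xi$. This gives, in operator norm on $L^2$,
\[
\partial_t\Op(\Theta)+\ii[P,\Op(\Theta)]=\Op(\{p,\Theta\})+O\big(h(1+\nn)\big).
\]
The left-hand side, tested against $w$, is $\frac d{dt}\langle\Op(\Theta)w,w\rangle$. (One first takes $\varphi\in H^2$ and then argues by density.) Since $\|w(t)\|=1$ and $\Op(\Theta)=O(h)$, integration over $I_1$ yields
\begin{equation}\label{virial}
\Big|\int_{I_1}\langle\Op(\{p,\Theta\})w,w\rangle\,dt\Big|\lesssim h.
\end{equation}
Functions of $p$ Poisson-commute with $p$, and $\{p,\theta\cdot\xi\}=-(\theta\cdot\nabla\lambda)|\xi|^2$. Thus
\[
\{p,\Theta\}=-\frac{\theta\cdot\nabla\lambda}{\lambda}\,\psi(h^2p)^2.
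\]
Write $\psi_h(\xi)=\psi(h^2|\xi|^2)$. From \eqref{bent} and $|\lambda-1|\le\eta$ we get
\[
\big|\mu^{-1}\{p,\Theta\}-\gamma\psi_h^2\big|_{0,0}\lesssim\eta\qquad\text{on }I_1.
\]
The symbol $\psi_h$ is supported in $|\xi|\ge1/h$, and it satisfies $|\psi_h|_{0,1}\lesssim1$ and $|\psi_h|_{1,1}\lesssim h$. Hence Theorem \ref{calculus}(ii) with $\rho=1$, followed by (iii), gives
\[
\Op(\gamma\psi_h^2)=\Psi T_\gamma\Psi+O(h)=\Psi\gamma\Psi+O(h).
\]
Dividing \eqref{virial} by $\mu$, we conclude that
\[
\Big|\int_{I_1}\int_{\T^d}\gamma\,|\Psi w|^2\,dx\,dt\Big|\lesssim h/\mu+\eta+h\lesssim\eta.
\]
By \eqref{positive} and the second bound in \eqref{transfer},
\[
\int_{I_1}\|\Psi w\|^2\,dt\lesssim\int_{I_1}\|\chi\Psi w\|^2\,dt+\eta\lesssim\mathcal O+\eta.
\]
Finally, $\|\Psi\varphi\|\le\|\Psi w(t)\|+C\eta$ for every $t$, by \eqref{transfer} and unitarity.
\end{proof}

\subsection{Low frequencies}
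\begin{proof}[Proof of Lemma \ref{low}]
The function $v=(1-\Psi)w$ solves
\[
v_t-\ii\Delta v=-\ii(1-\Psi)\Op\big((\lambda-1)|\xi|^2+b\cdot\xi\big)w.
\]
For $m=1,2$, the operator $1-\Psi$ maps $H^{-m}$ to $L^2$ with norm $O(h^{-m})$. On $I_0$, by Theorem \ref{calculus}(i) and \eqref{flat}, the right-hand side therefore has $L^2$ norm
\[
\lesssim h^{-2}\eta^3\mu^2+h^{-1}\eta^2\mu=2\eta.
\]
So $\|v(t)-e^{\ii(t-t_0)\Delta}v(t_0)\|\lesssim\eta$ on $I_0$, where $t_0=T/5$. Theorem \ref{free} and \eqref{transfer} give
\[
\|v(t_0)\|^2\lesssim\int_{I_0}\|\chi v\|^2\,dt+\eta^2\lesssim\mathcal O+\eta^2.
\]
It remains to note that $\|(1-\Psi)\varphi\|\le\|v(t_0)\|+C\eta$, again by \eqref{transfer}.
\end{proof}

\section{$H^s$ controllability for the linear equation}\label{sec:Hs}

\subsection{Regularity of the HUM operator}
For $\zeta\in C([0,T];[0,1])$, the Gramian of the Hilbert Uniqueness Method is
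\[
K_\zeta=\int_0^T\zeta(t)\,U(0,t)\chi^2U(t,0)\,dt.
\]
Note that $\langle K_\zeta\varphi,\varphi\rangle=\int_0^T\zeta\|\chi U(t,0)\varphi\|^2dt$.

\begin{proposition}\label{HUM}
For each $c>0$ there are $\eta_1,C>0$ such that the following holds. If $(\lambda,b)$ is $\eta_1$-admissible and $K_\zeta\ge c$ on $L^2$, then $K_\zeta$ is invertible on $H^\s$ for $0\le\s\le s$, and $\|K_\zeta^{-1}\|_{H^\s\to H^\s}\le C$.
\end{proposition}

\begin{proof}
Let $\Lambda=(1-\delta^2\Delta)^{\s/2}$ with $0<\delta<1$. Since
\[
\big|\langle\delta j\rangle^\s\langle\delta k\rangle^{-\s}-1\big|\lesssim\delta\langle j-k\rangle^{\s+2}
\]
and $\chi$ is smooth, we have $\Lambda\chi^2\Lambda^{-1}=\chi^2+O(\delta)$ on $L^2$. By \eqref{commute}, $\|\Lambda U\Lambda^{-1}-U\|_{L^2\to L^2}\le C_\delta\eta_1$. Therefore
\[
\|\Lambda K_\zeta\Lambda^{-1}-K_\zeta\|_{L^2\to L^2}\le C\delta+C'_\delta\eta_1.
\]
Choose first $\delta$ and then $\eta_1$ so that the right-hand side is at most $c/2$. Then $\Lambda K_\zeta\Lambda^{-1}$ is invertible on $L^2$, and its inverse has norm at most $2/c$.
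\end{proof}

\subsection{The reference trajectory}
Let $u_{in},u_{end}$ be as in Theorem \ref{main}, and write $\e=E_{s_0}\le E_s$. We may assume $\e>0$, since otherwise $u=f=0$ will do.

\begin{lemma}\label{ref}
There are $z,f_0\in C([0,T];H^s)$, with $\operatorname{supp}f_0(t)\subset\operatorname{supp}\chi$, such that $\ii z_t+\Delta z=f_0$ and
\[
z(0)=u_{in},\qquad z=0\ \text{ on }I_0,\qquad z=\e\phi\ \text{ on }I_1,\qquad z(T)=u_{end}.
\]
Moreover, $\|z\|_{L^\infty H^\s}+\|f_0\|_{L^\infty H^\s}\lesssim E_\s$ for $\s\in\{s_0,s\}$.
\end{lemma}

\begin{proof}
Take $(\lambda,b)=(1,0)$. Let $\zeta$ be a cut-off supported in the interior of an interval $I$ and equal to $1$ on a subinterval. By Theorem \ref{free} and Proposition \ref{HUM}, $K_\zeta$ is invertible on $H^\s$ for $0\le\s\le s$. The control $\ii\zeta\chi^2e^{\ii t\Delta}\varphi$ changes $e^{-\ii t\Delta}z(t)$ by $K_\zeta\varphi$ across $I$. Hence any two states can be joined on $I$, by a control that vanishes near the endpoints and is bounded in each $H^\s$ by the $H^\s$ norms of the two states.

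We use this to go from $u_{in}$ to $0$ on $[0,T/5]$, from $0$ to $\e\phi(3T/5)$ on $[2T/5,3T/5]$, and from $\e\phi(4T/5)$ to $u_{end}$ on $[4T/5,T]$. On the two remaining intervals we set $f_0=0$.
\end{proof}

\section{Exact controllability}\label{sec:nonlin}

Fix $\eta>0$ so small that Propositions \ref{flow}, \ref{stri} and \ref{obs} apply, as well as Proposition \ref{HUM} with $c=1/C_0$. Let $A\ge1$ be a large constant, to be chosen below. We define $\cK$ as the set of $\uu\in C([0,T];L^2)$ such that
\begin{align}
&\|\uu\|_{L^\infty H^{s_0}}+\|\uu\|_{L^2W^{2,\infty}}+\|\uu_t\|_{L^2L^\infty}\le A\e,\qquad
\|\uu\|_{L^\infty H^s}\le AE_s,\label{K1}\\
&\|\uu-z\|_{L^\infty H^{s_0-2}}\le\e^{5/2}.\label{K2}
\end{align}
For $A$ large, $z\in\cK$ by Lemma \ref{ref} and Proposition \ref{stri}. The set $\cK$ is convex. It is closed in $C([0,T];L^2)$ by lower semicontinuity of the norms, and compact there by the Arzel\`a--Ascoli theorem. By interpolation, $\cK\subset C([0,T];H^2\cap W^{1,\infty})$, and convergence in $\cK$ implies convergence in this space.

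In what follows $\e$ is small depending on $A$. In particular $A^3\e^2\le1$.

\subsection{The linear problems}
\begin{lemma}\label{check}
If $\e$ is small enough, then for every $\uu\in\cK$ the pair $(\lambda(\uu),b(\uu))$ is $\eta$-admissible and satisfies \eqref{flat} and \eqref{bent} with $\mu=\e^\kappa$.
\end{lemma}

\begin{proof}
By \eqref{size} and \eqref{K1}, the quantity in Definition \ref{adm} is $O(A^2\e^2)$. Next, we have the embeddings $H^{s_0-3/2}\subset L^\infty$ and $H^{s_0-1/2}\subset W^{1,\infty}$. Interpolating between \eqref{K1} and \eqref{K2}, we get for all $t$
\[
\|\uu-z\|_{L^\infty}\le C_A\e^{17/8},\qquad\|\uu-z\|_{W^{1,\infty}}\le C_A\e^{11/8}.
\]
On $I_0$ we have $z=0$. Hence, as $\e\to0$, \eqref{size} gives
\[
|\lambda(\uu)-1|\le C_A\e^{17\kappa/8}=o(\mu^2),\qquad|b(\uu)|\le C_A\e^{11\kappa/8}=o(\mu).
\]
On $I_1$ we have $\|\e^{-1}\uu-\phi\|_{W^{1,\infty}}\le C_A\e^{3/8}$. Hence $\e^{-\kappa}\nabla\lambda(\uu)\to c_*\nabla|\phi|^\kappa$ uniformly on $I_1\times\T^d$, and uniformly in $\uu\in\cK$. This gives \eqref{bent}.
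\end{proof}

Given $\uu\in\cK$, write $P=P(\uu)$, let $U$ be its propagator, and put $\cT(t)=T_{\Phi(\uu(t))}$. The real-linear operator $\cT(t)$ is continuous in $t$ in operator norm. It satisfies
\begin{equation}\label{nearid}
\cT=I+O(A^2\e^2)
\end{equation}
on $H^\s$ for $0\le\s\le s$, and on $C^\alpha$ and $C^{2+\alpha}$. In particular it is invertible on these spaces. We look for $\varphi$ and $w$ such that
\begin{equation}\label{linpb}
\left\{\begin{aligned}
&w_t+\ii Pw=\cT(-\ii f)+F(\uu),\qquad f:=f_0+\ii\chi^2U(t,0)\varphi,\\
&w(0)=\cT(0)u_{in},\qquad w(T)=\cT(T)u_{end}.
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{selfmap}
For $A$ large and then $\e$ small, problem \eqref{linpb} has a unique solution $(\varphi,w)\in L^2\times C([0,T];L^2)$. The functions $f$ and $u:=\cT^{-1}w$ belong to $C([0,T];H^s)$ and satisfy \eqref{cost}, and $u\in\cK$.
\end{proposition}

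\begin{proof}
By Proposition \ref{para} and \eqref{K1},
\begin{equation}\label{source}
\|F(\uu)\|_{L^2H^\s}\lesssim A^3\e^2E_\s\le E_\s,\qquad\s\in\{s_0,s\}.
\end{equation}
Let $w^0$ solve the equation in \eqref{linpb} with $\varphi=0$ and $w^0(0)=\cT(0)u_{in}$. By Duhamel's formula, the final condition in \eqref{linpb} reads
\[
\tilde K\varphi=U(0,T)\big(\cT(T)u_{end}-w^0(T)\big),\qquad
\tilde K:=\int_0^TU(0,t)\cT(t)\chi^2U(t,0)\,dt.
\]
By Lemma \ref{check} and Propositions \ref{obs} and \ref{HUM}, the Gramian $K_1$ (with $\zeta\equiv1$) has a uniformly bounded inverse on $H^\s$ for $0\le\s\le s$. By \eqref{nearid}, so does $\tilde K=K_1+O(A^2\e^2)$. This proves existence and uniqueness.

\emph{Sobolev bounds.} By Proposition \ref{flow}, Lemma \ref{ref} and \eqref{source}, for $\s\in\{s_0,s\}$,
\begin{equation}\label{highnorm}
\|\varphi\|_{H^\s}+\|w\|_{L^\infty H^\s}+\|u\|_{L^\infty H^\s}+\|f\|_{L^\infty H^\s}\lesssim E_\s.
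\end{equation}
Moreover $w$, $u$ and $f$ are continuous in time with values in $H^s$.

\emph{Distance to $z$.} The difference $v=w^0-z$ solves
\[
v_t+\ii Pv=-\ii(P+\Delta)z+(\cT-I)(-\ii f_0)+F(\uu),\qquad v(0)=(\cT(0)-I)u_{in}.
\]
The operator $P+\Delta$ has order two and norm $O(A^2\e^2)$. Together with \eqref{nearid} and \eqref{source}, this gives $\|v\|_{L^\infty H^{s_0-2}}\lesssim A^3\e^3$. Since
\[
\cT(T)u_{end}-w^0(T)=(\cT(T)-I)u_{end}-v(T),
\]
the bound for $\tilde K^{-1}$ on $H^{s_0-2}$ gives $\|\varphi\|_{H^{s_0-2}}\lesssim A^3\e^3$. Hence $w-z$ is $O(A^3\e^3)$ in $L^\infty H^{s_0-2}$, and by \eqref{nearid} so is $u-z$. This is \eqref{K2} for $\e$ small.

\emph{H\"older bounds.} Proposition \ref{stri}, \eqref{source} and \eqref{highnorm} give $\|w\|_{L^2C^{2+\alpha}}\lesssim\e$. The same bound follows for $u=\cT^{-1}w$. Since $P$ maps $C^{2+\alpha}$ to $C^\alpha$ and $H^{s_0}\subset C^\alpha$, the equation gives $\|w_t\|_{L^2C^\alpha}\lesssim\e$. Finally,
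\[
\cT u_t=w_t-T_{\partial_t\Phi(\uu)}u,
\]
and the last term is $O(A^2\e^3)$ in $L^2C^\alpha$. So $\|u_t\|_{L^2C^\alpha}\lesssim\e$.

The implicit constants do not depend on $A$. Thus $u$ satisfies \eqref{K1} once $A$ is large enough.
\end{proof}

\subsection{The fixed point}
We fix $A$ and $\e_0$ accordingly, and define $\Gamma:\cK\to\cK$ by $\Gamma(\uu)=u$.

\begin{lemma}\label{cont}
The map $\Gamma$ is continuous for the norm of $C([0,T];L^2)$.
\end{lemma}

\begin{proof}
Let $\uu_n\to\uu$ in $\cK$, and give the index $n$ to the objects associated with $\uu_n$. Since $\uu_n\to\uu$ in $C([0,T];H^2\cap W^{1,\infty})$, the following hold uniformly in time:
\begin{itemize}
\item $\cT_n\to\cT$ in operator norm on $L^2$ and on $H^2$;
\item $P_n\to P$ in operator norm from $H^2$ to $L^2$, and hence, by Duhamel's formula, $U_n\to U$ in the same norm;
\item $\cN(\uu_n)\to\cN(\uu)$ in $L^2$.
\end{itemize}
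In addition, $\partial_t\uu_n\rightharpoonup\partial_t\uu$ weakly in $L^2L^2$. By \eqref{identity}, it follows that $F(\uu_n)\to F(\uu)$ in the sense of distributions.

By compactness, any subsequence has a further subsequence along which $\Gamma(\uu_n)\to u$ in $\cK$ and $\varphi_n\to\varphi$ in $H^2$. Passing to the limit, we find that $(\varphi,\cT u)$ solves \eqref{linpb} for $\uu$. The uniqueness in Proposition \ref{selfmap} forces $u=\Gamma(\uu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By Schauder's theorem, $\Gamma$ has a fixed point $u\in\cK$. Let $f$ be the corresponding control in \eqref{linpb}. It is supported in $\operatorname{supp}\chi\subset\omega$. By Proposition \ref{selfmap}, $f\in C([0,T];H^s)$, and \eqref{class} and \eqref{cost} hold. Since $w=T_{\Phi(u)}u$, we have $u(0)=u_{in}$ and $u(T)=u_{end}$. Comparing \eqref{linpb} with \eqref{identity} gives
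\[
T_{\Phi(u)}\big(u_t-\ii\Delta u-\ii\cN(u)+\ii f\big)=0.
\]
As $T_{\Phi(u)}$ is invertible, $u$ solves \eqref{NLS}.

\emph{Uniqueness.} Let $u_0,u_1$ be two solutions in the class \eqref{class} with the same source and the same initial datum. By the equation, $\partial_tu_0,\partial_tu_1\in L^2L^\infty$. Put $v=u_1-u_0$ and $u_\tau=u_0+\tau v$. Averaging the linearization \eqref{H} at $u_\tau$ over $\tau\in[0,1]$, we obtain
\[
v_t=J\big(\partial_j\bar G\partial_j+\bar c_jJ\partial_j+\bar Z\big)v.
\]
Here $\bar G\ge I$ is symmetric and $\bar c_j$ is real. The functions $\bar G,\nabla\bar G,\bar c$ are bounded, while $\nabla^2\bar G,\partial_t\bar G,\nabla\bar c,\bar Z$ belong to $L^2L^\infty$. Apply Lemma \ref{diag} to $(\bar G,\bar c)$, and call the resulting quantities $\bar\lambda,\bar\Phi,\bar b$. The function $\tilde v=\bar\Phi v\in C([0,T];H^1)$ solves
\[
\tilde v_t=\ii\,\partial_j(\bar\lambda\partial_j\tilde v)-\bar b\cdot\nabla\tilde v+\tilde Z\tilde v,
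\qquad\text{with }\tilde Z,\ \nabla\cdot\bar b\in L^2L^\infty.
\]
Therefore
\[
\tfrac d{dt}\|\tilde v\|^2\le\big(\|\nabla\cdot\bar b\|_{L^\infty}+2\|\tilde Z\|_{L^\infty}\big)\|\tilde v\|^2.
\]
Since $\tilde v(0)=0$, Gronwall's lemma gives $v=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} N. Anantharaman and F. Maci\`a, \emph{Semiclassical measures for the Schr\"odinger equation on the torus}, J. Eur. Math. Soc. 16 (2014).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BHM} P. Baldi, E. Haus and R. Montalto, \emph{Controllability of quasi-linear Hamiltonian NLS equations}, J. Differential Equations 264 (2018).

\bibitem{BMM} M. Berti, A. Maspero and F. Murgante, \emph{Local well posedness of the Euler--Korteweg equations on $\T^d$}, J. Dynam. Differential Equations 33 (2021).

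\bibitem{BSS} M. D. Blair, H. F. Smith and C. D. Sogge, \emph{On Strichartz estimates for Schr\"odinger operators in compact manifolds with boundary}, Proc. Amer. Math. Soc. 136 (2008); arXiv:math/0609455.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).

\bibitem{Co} J.-M. Coron, \emph{Control and Nonlinearity}, Amer. Math. Soc., 2007.

\bibitem{CGW} J.-M. Coron, O. Glass and Z. Wang, \emph{Exact boundary controllability for 1-D quasilinear hyperbolic systems with a vanishing characteristic speed}, SIAM J. Control Optim. 48 (2009); arXiv:0902.2568.

\bibitem{Doi} S. Doi, \emph{Smoothing effects of Schr\"odinger evolution groups on Riemannian manifolds}, Duke Math. J. 82 (1996).

\bibitem{FGI} R. Feola, B. Gr\'ebert and F. Iandoli, \emph{Long time solutions for quasilinear Hamiltonian perturbations of Schr\"odinger and Klein--Gordon equations on tori}, Anal. PDE 16 (2023).

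\bibitem{Ia} F. Iandoli, \emph{On the quasilinear Schr\"odinger equations on tori}, arXiv:2309.06117.

\bibitem{IN} F. Iandoli and J. Niu, \emph{Controllability of quasi-linear Hamiltonian Schr\"odinger equations on tori}, J. Differential Equations 390 (2024); arXiv:2303.09625.

\bibitem{Ja} S. Jaffard, \emph{Contr\^ole interne exact des vibrations d'une plaque rectangulaire}, Portugal. Math. 47 (1990).

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{Ko} V. Komornik, \emph{On the exact internal controllability of a Petrowsky system}, J. Math. Pures Appl. 71 (1992).

\bibitem{LNS} K. Le Balc'h, J. Niu and C. Sun, \emph{Geometric condition for the observability of electromagnetic Schr\"odinger operators on $\T^2$}, arXiv:2506.24049.

\bibitem{MR} F. Maci\`a and G. Rivi\`ere, \emph{Observability and quantum limits for the Schr\"odinger equation on the sphere}, arXiv:1702.02066.

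\bibitem{Me} G. M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, Pisa, 2008.

\bibitem{RZ} L. Rosier and B.-Y. Zhang, \emph{Control and stabilization of the nonlinear Schr\"odinger equation on rectangles}, Math. Models Methods Appl. Sci. 20 (2010); arXiv:1002.1126.

\bibitem{Ta} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Zhu} H. Zhu, \emph{Control of three dimensional water waves}, Arch. Ration. Mech. Anal. 236 (2020).

\end{thebibliography}

\end{document}
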